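# A short proof of boundary null controllability for the fractional heat equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Biccari, Warma and Zuazua proved that the heat equation for the integral fractional Laplacian $(-\Delta)^s$, $1/2<s<1$, is null controllable from the boundary in any time. Their proof uses a fractional wave equation, transmutation and a Lebeau–Robbiano iteration. We give a proof that uses none of these. It starts from the same Pohozaev identity and consists of a finite telescoping sum and an integration by parts in time. It also improves the bound on the control cost to $\exp(CT^{-1/(2s-1)})$ as $T\to0$. This power of $T$ is optimal on balls.

## 1. Introduction

Let $\Omega\subset\mathbb R^N$, $N\ge1$, be a bounded $C^{1,1}$ domain with outer normal $\nu$. Put $\rho=\operatorname{dist}(\cdot,\partial\Omega)$ and $\partial\Omega^+=\{x\in\partial\Omega: x\cdot\nu>0\}$. Consider

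$$
\begin{cases}
u_t+(-\Delta)^su=0 &\text{in }\Omega\times(0,T),\\
u=0 &\text{in }(\mathbb R^N\setminus\overline\Omega)\times(0,T),\\
\rho^{1-s}u=f\chi_{\partial\Omega^+} &\text{on }\partial\Omega\times(0,T),\\
u(\cdot,0)=u_0 &\text{in }\Omega.
\end{cases}\tag{1}
$$

As in [BWZ], solutions are defined by transposition.

**Theorem.** *Let $1/2<s<1$. For every $T>0$ and $u_0\in L^2(\Omega)$ there is $f\in L^2(\partial\Omega^+\times(0,T))$ such that the unique solution of (1) satisfies $u(\cdot,T)=0$, and*

$$
\|f\|_{L^2(\partial\Omega^+\times(0,T))}\le \exp\!\Big(C\big(1+T^{-1/(2s-1)}\big)\Big)\,\|u_0\|_{L^2(\Omega)},\qquad C=C(s,\Omega).
$$

### Previous work

For smooth domains, and with a constant $C(s,\Omega,T)$, this is the main theorem of Biccari, Warma and Zuazua [BWZ, Theorem 1.1]. Theirs is the only proof I know. It starts from the Pohozaev identity of Ros-Oton and Serra [RS] and has four stages:

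1. observability of low-frequency fractional waves, in a time that depends on the frequency, using Grubb's Sobolev regularity theory;
2. transfer to the heat equation through the transmutation kernel of Ervedoza and Zuazua;
3. control of finitely many modes, with a frequency-dependent cost;
4. a Lebeau–Robbiano iteration over infinitely many time intervals.

That proof gives a small-time cost $\exp(CT^{-\beta})$ with $\beta>(3-2s)/(2s-1)$. Das [Da] uses the observability method of [BWZ] to obtain approximate controllability with a small potential.

The authors of [BWZ] also suggest a route through resolvent estimates. Duyckaerts and Miller [DM] proved a general theorem of that kind, but its proof again combines transmutation with the Lebeau–Robbiano strategy.

### What is new

The four stages are replaced by one time-independent statement, Lemma 2. For every finite sum of eigenfunctions $g$, there is a polynomial $P$, obeying a fixed subexponential bound, such that the boundary trace of $P((-\Delta)^s)g$ controls $g$. We apply this to a time average of a solution, and integration by parts moves $P$ onto the averaging function. This proves observability for all frequencies at once.

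Beyond textbook analysis, the argument uses only the Pohozaev identity and the eigenfunction regularity that accompanies it. Both are also quoted in [BWZ]. It uses no result of [BWZ] and no theorem of control theory. The better cost is a by-product.

The proof is Section 3. Appendix A checks, for completeness, that (1) is well posed. Appendix B, which is not needed for the theorem, shows that the exponent $1/(2s-1)$ is optimal on balls.

### Sources of the ideas

Lemma 1 is a discrete form of the multiplier method for the Schrödinger equation [Ma]. Biccari [Bi] adapted that method to $(-\Delta)^s$, including an interpolation bound for the multiplier term. Time-discrete observability, with constant steps and filtered data, is studied in [EZZ, Zh]. Here the steps are variable and summable, and no filtering is needed.

Lemma 3 is the classical construction of a cutoff by infinite convolution [Hö, §1.3]. Offsetting the growth of a product by the Fourier transform of a cutoff is familiar from the moment method and its descendants; see [FR, TT].

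## 2. Notation and the Pohozaev identity

Fix $s\in(1/2,1)$ and put

$$\theta=\frac1{2s}<1 .$$

Functions are complex valued and are extended by zero outside $\Omega$. We write $\langle v,w\rangle=\int v\bar w$ and $\|v\|^2=\langle v,v\rangle$, and $\hat v$ is the unitary Fourier transform. Constants depend only on $s$ and $\Omega$ unless indicated.

Let $A$ be the Dirichlet fractional Laplacian. This is the self-adjoint operator on $L^2(\Omega)$ associated with the form $\int|\xi|^{2s}|\hat v|^2d\xi$ on $\{v\in H^s(\mathbb R^N):v=0\text{ outside }\Omega\}$. It has a real orthonormal basis of eigenfunctions $\phi_j$, with eigenvalues $0<\lambda_1\le\lambda_2\le\cdots\to\infty$. Write $v_j=\langle v,\phi_j\rangle$, and let $E$ be the space of **finite** linear combinations of the $\phi_j$.

**Pohozaev identity** ([RS, Theorem 1.4 and Proposition 1.6]). *Each $w\in E$ is continuous on $\mathbb R^N$ and satisfies $|\nabla w|\le C_w\rho^{s-1}$ in $\Omega$, and $w/\rho^s$ extends continuously to $\overline\Omega$. If $w$ is real, then*

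$$
\int_\Omega (x\cdot\nabla w)\,Aw\,dx=\frac{2s-N}{2}\int_\Omega w\,Aw\,dx-\frac{\Gamma(1+s)^2}{2}\int_{\partial\Omega}\Big(\frac{w}{\rho^s}\Big)^2(x\cdot\nu)\,d\sigma. \tag{2}
$$

The results of [RS] apply to $E$ for the following reason. Eigenfunctions are bounded, because $e^{-A}$ has a bounded kernel [CKS, Theorem 1.1]. By [RS, Theorem 1.4] they therefore satisfy the hypotheses of [RS, Proposition 1.6], and those hypotheses are preserved under linear combinations.

Since $\rho^{s-1}\in L^2(\Omega)$, we have $E\subset H^1_0(\Omega)$. Set

$$U=L^2(\partial\Omega^+),\qquad Bw=(w/\rho^s)\big|_{\partial\Omega^+},\qquad \kappa=\Gamma(s)\Gamma(1+s).$$

The transposition solution of (1) is the function $u\in C([0,T];H^{-s}(\Omega))$ determined by Duhamel's formula (see Appendix A):

$$
\langle u(t),v\rangle=\langle u_0,e^{-tA}v\rangle+\kappa\int_0^t\langle f(r),Be^{-(t-r)A}v\rangle_U\,dr,\qquad v\in E. \tag{3}
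$$

## 3. The proof

For $v\in E$ define $m(v)=\operatorname{Im}\langle x\cdot\nabla v,v\rangle$.

**Lemma 1.** *There is $K>0$ such that, for all $v,w\in E$ and $\tau>0$,*

$$
4s\tau\langle Aw,w\rangle\le K\tau\|Bw\|_U^2+m(w-i\tau Aw)-m(w+i\tau Aw), \tag{4}
$$

$$
|m(v)|\le K\sum_j\lambda_j^\theta|v_j|^2. \tag{5}
$$

*Proof.* The operator $D=x\cdot\nabla+N/2$ is skew-symmetric on $H_0^1(\Omega)$, so $\langle Dv,v\rangle=i\,m(v)$. Expanding this expression gives

$$m(w\mp i\tau Aw)=m(w)+\tau^2m(Aw)\pm2\tau\operatorname{Re}\langle Dw,Aw\rangle .$$

Subtract the two identities, and apply (2) to the real and imaginary parts of $w$:

$$
m(w-i\tau Aw)-m(w+i\tau Aw)=4s\tau\langle Aw,w\rangle-2\tau\,\Gamma(1+s)^2\int_{\partial\Omega}\Big|\frac w{\rho^s}\Big|^2(x\cdot\nu)\,d\sigma .
$$

This gives (4), since $x\cdot\nu$ is bounded and is nonpositive outside $\partial\Omega^+$.

For (5), take $\chi_k\in C_c^\infty(\mathbb R^N)$ equal to $x_k$ on $\Omega$. Multiplication by $\chi_k$ is bounded on $H^{1/2}(\mathbb R^N)$, so by Plancherel's theorem

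$$
|m(v)|\le\sum_{k=1}^N|\langle\partial_kv,\chi_kv\rangle|\le\sum_{k=1}^N\|v\|_{H^{1/2}}\|\chi_kv\|_{H^{1/2}}\le C\int(1+|\xi|)|\hat v|^2d\xi .
$$

As $\lambda_1>0$, it remains to prove the standard interpolation inequality $\int|\xi||\hat v|^2d\xi\le\sum_j\lambda_j^\theta|v_j|^2$. For $t>0$ let $w=(1+tA)^{-1}v$. Since $\frac r{1+r}|\alpha|^2\le|\alpha-\beta|^2+r|\beta|^2$ for $r\ge0$ and $\alpha,\beta\in\mathbb C$,

$$
\int\frac{t|\xi|^{2s}}{1+t|\xi|^{2s}}|\hat v|^2d\xi\le\|v-w\|^2+t\langle Aw,w\rangle=\sum_j\frac{t\lambda_j}{1+t\lambda_j}|v_j|^2 .
$$

Integrate against $t^{-1-\theta}dt$ and use $\int_0^\infty\frac{t\mu}{1+t\mu}t^{-1-\theta}dt=c_\theta\mu^\theta$, where $0<c_\theta<\infty$. ∎

The next lemma is the main step. We sum (4) along a Crank–Nicolson scheme for the Schrödinger equation, with steps proportional to $n^{-2s}$. These steps are summable exactly when $s>1/2$.

**Lemma 2.** *There are $b,C_0>0$ such that for every $g\in E$ there is a polynomial $P$ with*

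$$
|P(z)|\le e^{b|z|^\theta}\quad(z\in\mathbb C)\qquad\text{and}\qquad\|g\|\le C_0\|BP(A)g\|_U .
$$

*Proof.* Put $a=10K+5\lambda_1^{-\theta}$ and $\tau_n=(a/n)^{2s}$. Write $g=\sum_{j\le J}g_j\phi_j$ and fix an integer $M\ge2a\lambda_J^\theta$. Define

$$
Q_n(z)=\prod_{k=1}^{n}(1+i\tau_kz)\prod_{k=n+1}^{M}(1-i\tau_kz)\qquad(0\le n\le M),
$$

$$
P_n(z)=\prod_{k=1}^{n-1}(1+i\tau_kz)\prod_{k=n+1}^{M}(1-i\tau_kz)\qquad(1\le n\le M).
$$

Every $P_n$ satisfies the required growth bound, because

$$
\log|P_n(z)|\le\sum_{k\ge1}\log(1+\tau_k|z|)\le\int_0^\infty\log\big(1+(a/r)^{2s}|z|\big)\,dr=b|z|^\theta,
$$

where $b=a\int_0^\infty\log(1+r^{-2s})\,dr<\infty$.

Apply (4) with $\tau=\tau_n$ and $w=w_n:=P_n(A)g$. Since $(1-i\tau_nz)P_n=Q_{n-1}$ and $(1+i\tau_nz)P_n=Q_n$, the sum over $n$ telescopes:

$$
4s\sum_{n=1}^M\tau_n\langle Aw_n,w_n\rangle\le K\sum_{n=1}^M\tau_n\|Bw_n\|_U^2+m\big(Q_0(A)g\big)-m\big(Q_M(A)g\big).
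$$

For real $\lambda$, put $q(\lambda)=\prod_{k=1}^M(1+\tau_k^2\lambda^2)\ge1$. Then $|Q_n(\lambda)|^2=q(\lambda)$ and $|P_n(\lambda)|^2=q(\lambda)/(1+\tau_n^2\lambda^2)$. Bounding the last two terms by (5), we obtain

$$
\sum_{j\le J}\Bigg[4s\sum_{n=1}^M\frac{\tau_n\lambda_j}{1+\tau_n^2\lambda_j^2}-2K\lambda_j^\theta\Bigg]q(\lambda_j)|g_j|^2\le K\sum_{n=1}^M\tau_n\|Bw_n\|_U^2. \tag{6}
$$

We claim that each bracket is at least $1$. Let $X=a\lambda_j^\theta$, so that $5\le X\le M/2$. The interval $[X,2X]$ contains at least $X/2$ integers $n$. For each of them $\tau_n\lambda_j=(X/n)^{2s}\in[\frac14,1]$, so the corresponding fraction in (6) is at least $\frac15$. Since $4s\ge2$, the bracket is at least

$$\frac X5-2K\lambda_j^\theta=\Big(\frac{\lambda_j}{\lambda_1}\Big)^\theta\ge1 .$$

Hence $\|g\|^2\le C_0^2\max_{n\le M}\|BP_n(A)g\|_U^2$, where $C_0^2=K\sum_{n\ge1}\tau_n<\infty$. Take for $P$ a polynomial $P_n$ that attains the maximum. ∎

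**Lemma 3.** *Let $b$ be as above. For every $T>0$ there is $h\in C^\infty(\mathbb R)$, supported in $[0,T]$, with $h\ge0$ and $\int h=1$, such that*

$$\|P(\partial_t)h\|_{L^2(\mathbb R)}\le\exp\!\Big(C\big(1+T^{-1/(2s-1)}\big)\Big)$$

*for every polynomial $P$ satisfying $|P(z)|\le e^{b|z|^\theta}$ on $\mathbb C$.*

*Proof.* Let $\ell_k=2e\,((b+1)/k)^{2s}$. Since $\sum_{k>k_0}\ell_k\le Ck_0^{1-2s}$, there is a positive integer $k_0\le1+CT^{-1/(2s-1)}$ with $\sum_{k>k_0}\ell_k\le T$.

Let $\mu$ be the law of $\sum_{k>k_0}Y_k$, where the $Y_k$ are independent and $Y_k$ is uniform on $[0,\ell_k]$. Then $\mu$ is a probability measure on $[0,T]$, and for real $y$

$$
\Big|\int e^{-iyt}d\mu(t)\Big|\le\prod_{k>k_0}\min\Big(1,\frac2{\ell_k|y|}\Big)\le e^{k_0+1-(b+1)|y|^\theta}.
$$

The last inequality holds because each factor with $k\le(b+1)|y|^\theta$ is at most $1/e$. Thus $\mu$ has a smooth density $h$, and Plancherel's theorem gives

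$$\|P(\partial_t)h\|_{L^2}^2\le\frac{e^{2k_0+2}}{2\pi}\int_{\mathbb R}e^{-2|y|^\theta}dy. \qquad ∎$$

**Proof of the Theorem.** Given $v\in E$, put

$$g=\int_0^Th(t)\,e^{-tA}v\,dt\in E .$$

Since $\int h(t)e^{-t\lambda_j}dt\ge e^{-T\lambda_j}$ for each $j$, we have $\|e^{-TA}v\|\le\|g\|$. Let $P$ be the polynomial that Lemma 2 provides for $g$. All derivatives of $h$ vanish at $0$ and $T$, so integration by parts gives

$$P(A)g=\int_0^T\big(P(\partial_t)h\big)(t)\,e^{-tA}v\,dt .$$

The integrand lies in a fixed finite-dimensional subspace of $E$, so we may apply $B$ under the integral. Lemma 2, the Cauchy–Schwarz inequality and Lemma 3 now give the observability inequality

$$
\|e^{-TA}v\|\le C_0\|BP(A)g\|_U\le C_T\Big(\int_0^T\|Be^{-tA}v\|_U^2\,dt\Big)^{1/2}, \tag{7}
$$

where $C_T=C_0\exp\big(C(1+T^{-1/(2s-1)})\big)$.

We finish by the usual duality. Define $L:E\to L^2(0,T;U)$ by $(Lv)(t)=Be^{-(T-t)A}v$. By (7), the map

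$$Lv\mapsto-\kappa^{-1}\langle u_0,e^{-TA}v\rangle$$

is a well-defined conjugate-linear functional on $L(E)$, of norm at most $\kappa^{-1}C_T\|u_0\|$. By the Riesz theorem there is $f\in L^2(0,T;U)$ with $\|f\|_{L^2(0,T;U)}\le\kappa^{-1}C_T\|u_0\|$ and

$$\kappa\int_0^T\langle f(t),Be^{-(T-t)A}v\rangle_U\,dt=-\langle u_0,e^{-TA}v\rangle\qquad\text{for all }v\in E.$$

By (3), $\langle u(T),\phi_j\rangle=0$ for all $j$, so $u(T)=0$. If $u_0$ is real, then $\operatorname{Re}f$ is also a null control. ∎

## Appendix A. Well-posedness and formula (3)

In [BWZ], the solution of (1) is defined as $u=e^{-tA}u_0+\eta$, where $\eta\in L^2(\Omega\times(0,T))$ satisfies

$$
\int_0^T\langle\eta,\psi\rangle\,dt=\kappa\int_0^T\langle f,Bz_\psi\rangle_U\,dt\qquad\text{for all }\psi\in L^2(\Omega\times(0,T)). \tag{8}
$$

Here $z_\psi$ solves $-z'+Az=\psi$ with $z(T)=0$. This definition presupposes the known trace bound

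$$\|Bz\|_U\le C\|Az\|. \tag{9}$$

We first verify (9) on $C^{1,1}$ domains. By [CKS, Theorem 1.1], the kernel $p_t$ of $e^{-tA}$ satisfies

$$
0\le p_t(x,y)\le C\rho(x)^s\,t^{-1/2}k_t(x-y)\quad(0<t\le1),\qquad k_t(x)=\frac{t}{(t^\theta+|x|)^{N+2s}}.
$$

Hence $|Be^{-tA}v|\le Ct^{-1/2}\,k_t*|v|$ on $\partial\Omega^+$ for $v\in E$. By scaling, $\int_{\mathbb R^N}k_t=C$. Also $\int_{\partial\Omega}k_t(x-y)\,d\sigma(x)\le Ct^{-\theta}$ uniformly in $y$, because a ball of radius $r$ meets $\partial\Omega$ in measure at most $Cr^{N-1}$. The Cauchy–Schwarz inequality therefore gives

$$\|Be^{-tA}v\|_U\le Ct^{-(1+\theta)/2}\|v\|\qquad(0<t\le 1).$$

Since $\theta<1$ and $z=e^{-A}z+\int_0^1e^{-tA}Az\,dt$, we obtain (9) for $z\in E$. By density, $B$ extends to the domain of $A$ with the same bound.

Now put $F_j(t)=\kappa\langle f(t),B\phi_j\rangle_U$. The numbers $F_j(t)/\lambda_j$ are the coefficients of $\kappa(BA^{-1})^*f(t)$, so $\sum_j\lambda_j^{-2}\|F_j\|_{L^2(0,T)}^2<\infty$.

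Young's convolution inequality, applied to each mode, gives $\|Az_\psi\|_{L^2}\le\|\psi\|_{L^2}$. Thus both sides of (8) are continuous in $\psi$, and it suffices to test with $\psi=\zeta(t)\phi_j$, $\zeta\in L^2(0,T)$. So (8) is equivalent to

$$\eta_j(t)=\int_0^te^{-\lambda_j(t-r)}F_j(r)\,dr\qquad\text{for all }j .$$

This proves uniqueness and formula (3).

By Young's inequality again, both $\|\eta_j\|_{L^2}^2$ and $\lambda_j^{-1}\sup_t|\eta_j(t)|^2$ are at most $\lambda_j^{-2}\|F_j\|_{L^2}^2$. Hence $\sum_j\eta_j\phi_j$ converges in $L^2(\Omega\times(0,T))$ and in $C([0,T];H^{-s}(\Omega))$, where $\|v\|_{H^{-s}}^2=\sum_j\lambda_j^{-1}|v_j|^2$. This proves existence.

## Appendix B. The exponent is optimal on balls

**Proposition.** *Let $\Omega$ be a ball. There is $c>0$ such that, for every sufficiently small $T$, there is $u_0$ with $\|u_0\|=1$ all of whose null controls satisfy $\|f\|_{L^2}\ge\exp(cT^{-1/(2s-1)})$.*

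*Proof.* The operator $A$ commutes with orthogonal transformations about the centre of the ball, so it restricts to radial functions. Let $V$ be the span of the first $n+1$ radial eigenfunctions.

Take $n+1$ radial bumps supported in disjoint annuli of width comparable to $1/n$. On their span $\|\nabla v\|\le Cn\|v\|$, so Hölder's inequality gives $\int|\xi|^{2s}|\hat v|^2d\xi\le C_1n^{2s}\|v\|^2$. By the min–max principle, $A\le\Lambda:=C_1n^{2s}$ on $V$.

For $v\in V$ the function $Bv$ is constant. Hence some unit vector $v\in V$ satisfies $BA^kv=0$ for $0\le k<n$. Choose $n=\lfloor(e^3C_1T)^{-1/(2s-1)}\rfloor$, so that $T\Lambda\le e^{-3}n$. Taylor's formula and (9) give

$$\|Be^{-tA}v\|_U\le C\Lambda\frac{(T\Lambda)^n}{n!}\le C\Lambda e^{-2n}\qquad(0\le t\le T).$$

If $f$ steers $u_0=v$ to zero, then (3) yields

$$e^{-n}\le\langle v,e^{-TA}v\rangle\le C\sqrt T\,\Lambda e^{-2n}\|f\|_{L^2}.$$

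Thus $\|f\|_{L^2}\ge e^{n/2}$ for small $T$. ∎
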